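\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\NAlg}{\mathrm{NAlg}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
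\newcommand{\chr}{\operatorname{char}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\veff}{\mathrm{veff}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\fet}{\mathrm{f\acute et}}
\newcommand{\heart}{\heartsuit}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator*{\colim}{colim}

\title{Motivic Tambara functors via the universal property of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a perfect field of characteristic different from $2$. Bachmann proved
that, after inverting the exponential characteristic, a normed spectrum in
$\SH(k)^{\eff\heart}$ is the same thing as an effective homotopy module with
étale norms. We give a short proof of this theorem, by describing the maps out of
the norm of an effective homotopy module. The proof also shows that the
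characteristic need not be inverted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Norms and normed spectra}
Bachmann and Hoyois \cite{BH} attach to a finite étale morphism $p: X \to Y$ a
norm functor $p_\otimes: \SH(X) \to \SH(Y)$. Together with the pullback functors,
the norms form a functor $\SH^\otimes$ on $\Span(\Sm_k, \all, \fet)$, the
$(2,1)$-category of spans of smooth $k$-schemes with finite étale forward leg. A
\emph{normed spectrum} over $k$ is a section of the associated cocartesian
fibration which is cocartesian over the backward maps. It has an underlying
spectrum $E \in \SH(k)$ and multiplication maps $\mu_p: p_\otimes E_X \to E_Y$.

\subsection*{Effective homotopy modules}
The suspension spectra of smooth $S$-schemes generate, under colimits and
extensions, the category $\SH(S)^\veff$ of very effective spectra. This is the
non-negative part of a $t$-structure on effective spectra, with heart
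$\SH(S)^{\eff\heart}$. Objects of $\HI_0(k) := \SH(k)^{\eff\heart}$ are called
\emph{effective homotopy modules}. Such an object $M$ has groups of sections
$M(X) = [\1_X, M_X]$, with pullbacks and with transfers along finite étale maps.
Let $\NAlg(\HI_0(k))$ be the category of normed spectra whose underlying spectrum
lies in $\HI_0(k)$.

\subsection*{Tambara functors}
For $M \in \NAlg(\HI_0(k))$, the formula $N_p(x) = \mu_p \circ p_\otimes(x)$
defines maps of sets $N_p: M(X) \to M(Y)$. They respect composition and base
change, and they distribute over transfers. An effective homotopy module equipped
with such maps is a \emph{motivic Tambara functor} (Definition
\ref{def:tambara}). Writing $T(k)$ for the category of these, we have a forgetful
functor
\[ \rho: \NAlg(\HI_0(k)) \to T(k). \]

\subsection*{Main results}

\begin{theorem*}[see Theorem \ref{thm:main}]
If $k$ is a perfect field and $\chr k \ne 2$, then $\rho$ is an equivalence.
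\end{theorem*}

Let $e$ be the exponential characteristic of $k$, and indicate by $[1/e]$ the full
subcategory of objects whose underlying homotopy module has $e$ acting invertibly.
Restricting to these subcategories gives the main theorem of \cite{Tambara-mot}.

\begin{corollary*}[Bachmann; see Corollary \ref{cor:main}]
If $k$ is perfect and $e \ne 2$, then
$\rho: \NAlg(\HI_0(k))[1/e] \to T(k)[1/e]$ is an equivalence.
\end{corollary*}

The statement without $1/e$ appears to be new in positive characteristic. The
corollary also holds for $e = 2$; see Remark \ref{rmk:char2}.

The proof in \cite{Tambara-mot} shows that both categories are monadic over
$\HI_0(k)$ and compares their free objects. It needs the colimit formula for free
normed spectra, two further notions of Tambara functor, and a study of limits,
colimits, group completions and localizations of Tambara functors. We need none of
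these, and we use no result of \cite{Tambara-mot}. Instead we treat one finite
étale map at a time.

\begin{proposition*}[see Proposition \ref{prop:universal}]
Let $k$ be as in the theorem, $p: X \to Y$ finite étale in $\Sm_k$, and
$A, B \in \HI_0(k)$. Then maps $p_\otimes A_X \to B_Y$ correspond bijectively to
natural families of maps of sets $A(X \times_Y U) \to B(U)$ that distribute over
finite étale transfers.
\end{proposition*}

Thus $\mu_p$ and $N_p$ carry the same information, and the theorem follows by
matching axioms.

Several ideas in the proof have earlier sources. Making the norm functor explicit
on the heart is how Ullman \cite{Ullman}, Hill--Mazur \cite{HM} and Hoyer
\cite{Hoyer} treat the analogous question for a finite group; Spitz \cite{Spitz}
extends part of that theory to Mackey functors on finite étale schemes. The
proposition is modelled on Ferrand's description of the norm of a module by
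polynomial laws \cite{Ferrand}. From \cite{Tambara-mot} we keep the idea of
checking an identity between norms at generic points, on transfers of morphisms of
schemes, using framed correspondences and trace forms to see that this suffices.
The induction in Lemma \ref{lem:vanishing} is a direct version of the uniqueness
in Tambara's theorem on group completion \cite[Section 6]{Tambara}. Lemma
\ref{lem:deform} is an easy local variant of the moving lemmas of Neshitov
\cite{Neshitov} and Druzhinin--Kylling \cite{DK}.

\subsection*{Overview of the article}
Section \ref{sec:background} lists the results that we quote. In Section
\ref{sec:laws} we name the families in the proposition \emph{norm laws}, and attach
one to each map $p_\otimes A_X \to B_Y$. In Section \ref{sec:etale} we deform
sections of a free homotopy module to differences of étale transfers. Section
\ref{sec:universal} proves the proposition, and Section \ref{sec:main} the theorem.

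\subsection*{Use of $\infty$-categories}
The categories $\SH(S)$ are $\infty$-categories. We write $\Map$ for mapping spaces
and $[-,-]$ for their sets of components. The hearts are ordinary categories, and
coherence enters only in Lemma \ref{lem:coherence}.

\section{Background and notation}\label{sec:background}

Fix a perfect field $k$. Smooth schemes are of finite type. Write $\tau$ for the
truncation $\SH(S)^\veff \to \SH(S)^{\eff\heart}$. Pullback along a smooth map and
its left adjoint both preserve very effective spectra, so smooth pullback preserves
hearts and commutes with $\tau$. For $Z \in \Sm_k$ put
$\E Z = \tau \Sigma^\infty_+ Z$, so that $\Hom(\E Z, M) = M(Z)$ for
$M \in \HI_0(k)$. We regard a morphism $T \to Z$ as an element of $(\E Z)(T)$.
Presheaves on $\Sm_k$ and maps between them are extended by continuity to
essentially smooth schemes, such as function fields and henselizations.

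If $p: X \to Y$ is finite étale and $U$ is a $Y$-scheme, then $p_U: X_U \to U$
denotes the base change of $p$. For $V$ smooth and quasi-projective over $X$, let
$R_pV$ be the Weil restriction and $\epsilon: X_{R_pV} \to V$ the counit. If $V$ is
finite étale over $X$, then $R_pV$ is finite étale over $Y$.

We quote the following five facts.

\smallskip\noindent\textbf{(B1) Underlying sheaves.}
The functor $M \mapsto M(-)$ from $\HI_0(k)$ to Nisnevich sheaves of abelian groups
is conservative and preserves colimits \cite[Proposition 5(3)]{slices}. If $T$ is
essentially smooth and integral with generic point $\eta$, then $M(T) \to M(\eta)$
is injective \cite[Lemma 6.4.4]{Morel-conn}.

\smallskip\noindent\textbf{(B2) Transfers.}
Let $q: W \to T$ be finite étale, and let
$c_q: \Sigma^\infty_+(W \times_T W) \to \1_W$ be the map in $\SH(W)$ that collapses
the complement of the diagonal. Its adjoint
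$\Sigma^\infty_+ W = q_\#\1_W \to q_*\1_W$ is an equivalence
\cite[Theorem 6.9]{Hoyois-six}. Hence
\[ [\1_T, \Sigma^\infty_+ W] \to [\1_W, \1_W], \qquad t \mapsto c_q \circ q^*t \]
is bijective. Let $t_q$ be the preimage of the identity; the preimage of $u$ is then
$q_\#(u) \circ t_q$. For $E \in \SH(T)$, the transfer
$\tr_q: E(W) = [\Sigma^\infty_+ W, E] \to E(T)$ is precomposition with $t_q$.
Transfers respect composition and base change, and take disjoint unions to sums
\cite[Section 4]{real-etale}.

\smallskip\noindent\textbf{(B3) Norms.}
The functor $p_\otimes$ preserves sifted colimits. For $V$ smooth and
quasi-projective over $X$ we have
$p_\otimes \Sigma^\infty_+ V \simeq \Sigma^\infty_+ R_pV$, compatibly with base
change and naturally in partially defined maps with clopen domain
\cite[Sections 4 and 6]{BH}. Moreover $p_\otimes$ preserves very effective spectra,
and $\tau p_\otimes E \to \tau p_\otimes \tau E$ is an equivalence for such $E$
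\cite[Section 13, before Proposition 13.3]{BH}.

\smallskip\noindent\textbf{(B4) Framed correspondences.}
A framed correspondence of level $n$ from $T$ to $Z \in \Sm_k$ consists of an étale
map $Q \to \A^n_T$ and morphisms $\phi: Q \to \A^n$, $g: Q \to Z$. Its
\emph{support} $C = \phi^{-1}(0)$ is required to be finite over $T$, to embed in
$\A^n_T$, and to be its own preimage in $Q$. Its \emph{class} in $(\E Z)(T)$ comes
from the following map of pointed motivic spaces over $T$:
\begin{equation}\label{eq:class}
(\mathbb P^1)^{\wedge n} \to \A^n_T/(\A^n_T - C) \simeq Q/(Q - C)
\xrightarrow{(g,\phi)} (Z_T)_+ \wedge \A^n/(\A^n - 0).
\end{equation}
The class commutes with pullback in $T$ and is unchanged by refining the étale
neighbourhood $Q$. If $L/k$ is a finitely generated field, the classes of framed
correspondences generate the group $(\E Z)(L)$. This is the effect on $\pi_0$ of the
motivic Segal theorem of Garkusha and Panin \cite[Theorem 10.7]{GP}. For arbitrary
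perfect $k$, including finite fields, see \cite[Appendix B]{EHKSY} or
\cite[Theorem 5.14]{BY}.

\smallskip\noindent\textbf{(B5) The sphere.}
For any field $F$, Morel's theorem identifies $[\1_F, \1_F]$ with the
Grothendieck--Witt ring $GW(F)$, which is additively generated by the forms
$\langle a \rangle$, $a \in F^\times$. For a finite étale $F$-algebra $F'$, the
element $\tr_{F'/F}(1)$ is the class of the trace form
\cite[(1.2), Theorem 1.9 and Section 5]{Hoyois-trace}.

\section{Motivic Tambara functors and norm laws}\label{sec:laws}

Here is the definition of $T(k)$ from \cite[Definition 1]{Tambara-mot}.

\begin{definition}\label{def:tambara}
A \emph{motivic Tambara functor} is an object $M \in \HI_0(k)$ with a map of sets
$N_p: M(X) \to M(Y)$ for each finite étale $p: X \to Y$ in $\Sm_k$, subject to the
following conditions.
\begin{enumerate}
\item $N_{\id} = \id$ and $N_{qp} = N_q N_p$.
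\item $f^* N_p(x) = N_{p_U}(x|_{X_U})$ for every $f: U \to Y$ in $\Sm_k$ and every
choice of the pullback $X_U$.
\item If $q: W \to X$ is finite étale and $r: R = R_pW \to Y$ is its Weil
restriction, then $N_p \tr_q = \tr_r N_{p_R} \epsilon^*$.
\end{enumerate}
Morphisms in $T(k)$ are the morphisms in $\HI_0(k)$ commuting with all $N_p$.
\end{definition}

We isolate what conditions (2) and (3) say about one map $p$ and its base changes.

\begin{definition}
Let $p: X \to Y$ be finite étale in $\Sm_k$ and $A, B \in \HI_0(k)$. A \emph{norm
law} from $A$ to $B$ along $p$ is a family of maps of sets
$D_U: A(X_U) \to B(U)$, natural in $U \in (\Sm_k)_{/Y}$, such that
\begin{equation}\label{eq:law}
D_U(\tr_q w) = \tr_r D_R(\epsilon^* w)
\end{equation}
for every finite étale $q: W \to X_U$ with Weil restriction $r: R \to U$, and every
$w \in A(W)$. We denote the set of norm laws by $\Law_p(A,B)$.
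\end{definition}

Condition \eqref{eq:law} is linear in $D$. So $\Law_p(A,B)$ is an abelian group
under pointwise addition, and it is functorial in $A$ and $B$.

\begin{construction}
A map $\mu: p_\otimes A_X \to B_Y$ has a base change
$\mu_U: p_{U\otimes} A_{X_U} \to B_U$ for each $U \in (\Sm_k)_{/Y}$. For
$x: \1 \to A_{X_U}$ put
\[ D^\mu_U(x) = \mu_U \circ p_{U\otimes}(x) \in B(U). \]
These maps are natural in $U$, because norms commute with base change.
\end{construction}

The next lemma is a version of \cite[Lemma 7.20]{BH} that does not involve a ring
structure.

\begin{lemma}\label{lem:law}
The family $D^\mu$ is a norm law. If $V$ is smooth and quasi-projective over $X$,
$R = R_pV$ and $v \in A(V) = [\Sigma^\infty_+ V, A_X]$, then
\begin{equation}\label{eq:external}
\mu \circ p_\otimes(v) = D^\mu_R(\epsilon^* v) \quad\text{in}\quad
[\Sigma^\infty_+ R, B_Y] = B(R).
\end{equation}
\end{lemma}
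\begin{proof}
To read a map $\Sigma^\infty_+ R \to B_Y$ as an element of $B(R)$, one pulls it back
to $R$ and composes with the diagonal section of $R \times_Y R$. This section is the
Weil restriction along $p_R$ of $s = (\id, \epsilon): X_R \to X_R \times_X V$. So by
(B3) the left side of \eqref{eq:external} is
$\mu_R \circ p_{R\otimes}(v_{X_R} \circ s)$. Since
$v_{X_R} \circ s = \epsilon^* v$, this proves \eqref{eq:external}.

For \eqref{eq:law} we may assume $U = Y$. Let $q: W \to X$ be finite étale with Weil
restriction $r: R \to Y$. The map $\epsilon^* c_q$ collapses $X_R \times_X W$ onto
the graph of $\epsilon$. The Weil restriction of this graph is the diagonal of
$R \times_Y R$, so $p_{R\otimes}(\epsilon^* c_q) = c_r$ by (B3). Therefore
\[ c_r \circ r^* p_\otimes(t_q) = p_{R\otimes}\epsilon^*(c_q \circ q^* t_q) = \id, \]
which by (B2) means that $p_\otimes(t_q) = t_r$. Using \eqref{eq:external}, we get
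\[ D^\mu_Y(\tr_q w) = \mu \circ p_\otimes(w) \circ p_\otimes(t_q)
   = \tr_r D^\mu_R(\epsilon^* w). \qedhere \]
\end{proof}

\section{Effective homotopy modules and étale transfers}\label{sec:etale}

From here until Remark \ref{rmk:char2} we assume $\chr k \ne 2$. Fix $Z \in \Sm_k$.
For $T$ essentially smooth, let $P(T) \subset (\E Z)(T)$ be the set of elements
$\tr_q(g)$, where $q: W \to T$ is finite étale and $g: W \to Z$ is a morphism. By
(B2), these sets are submonoids, are stable under pullback, and satisfy
$P(T \sqcup T') = P(T) \times P(T')$. Let $P^+(T)$ be the subgroup of differences of
elements of $P(T)$.

\begin{lemma}\label{lem:etale}
Let $F/k$ be an essentially smooth field. If a framed correspondence $(Q,\phi,g)$
from $\Spec F$ to $Z$ has étale support $q: C \to \Spec F$, then its class lies in
$P^+(F)$.
\end{lemma}
\begin{proof}
The map of smooth pairs $(g,\phi): (Q, C) \to (Z_F \times \A^n, Z_F \times 0)$ is
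transverse. By naturality of homotopy purity \cite[Section 3, Theorem 2.23]{MV}, the
last arrow in \eqref{eq:class} is the suspension of $g|_C: C_+ \to (Z_F)_+$. So the
class factors as $\1_F \to \Sigma^\infty_+ C \xrightarrow{g} (\E Z)_F$. By (B2) it
equals $\tr_q(g|_C \circ u)$ for some $u \in [\1_C, \1_C]$.

If $u = \tr_{q'}(1)$ for a finite étale $q': C' \to C$, this element is
$\tr_{qq'}(gq') \in P(F)$. By additivity in $u$ and (B5), it remains to see that
trace forms generate $GW(F')$ for each residue field $F'$ of $C$. The trace form of
the étale algebra $F'[y]/(y^2 - 2a)$ is $\theta_a = \langle 2 \rangle + \langle a
\rangle$, and $\langle a \rangle = 1 + \theta_a - \theta_1$.
\end{proof}

\begin{lemma}\label{lem:deform}
Let $L/k$ be a finitely generated field and $x \in (\E Z)(L)$. Let $m$ be
sufficiently large, and let $S$ be the henselization of $\A^m_L$ at the origin, with
generic point $\eta$. Then $x$ is the value at the closed point of some
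$\tilde x \in (\E Z)(S)$ with $\tilde x|_\eta \in P^+(\eta)$.
\end{lemma}
\begin{proof}
By (B4) we may assume that $x$ is the class of a framed correspondence $(Q,\phi,g)$
of level $n$. Its support $C$ has finitely many points, so we may take $Q$ affine.
Let $m > n$. Write $y_1, \dots, y_n$ for the coordinates of $\A^n$, viewed as
functions on $Q$, and $s, c_1, \dots, c_{m-1}$ for those of $\A^m$. Define
\[ \Phi: Q \times \A^m \to \A^n, \qquad \Phi_i = \phi_i + s y_i - c_i, \]
and let $\Gamma = \Phi^{-1}(0)$. Eliminating $c_1, \dots, c_n$ gives
$\Gamma \cong Q \times \A^{m-n}$. The projection $\Gamma \to \A^m_L$ is étale away
from the zeros of $\det(\partial \phi_i/\partial y_j + s\delta_{ij})$. This
polynomial is monic in $s$, so its zero locus in $\Gamma$ has dimension less than
$m$. Hence $\Gamma_\eta$ is étale over $\eta$.

The closed fibre of $\Gamma_S$ is $C$. As $S$ is henselian,
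$\Gamma_S = \tilde C \sqcup \Gamma'$ with $\tilde C$ finite over $S$ and $\Gamma'$
having empty closed fibre \cite[Théorème 18.5.11]{EGA}. By Nakayama's lemma,
$\tilde C \to \A^n_S$ is a closed immersion. The preimage of $\tilde C$ in $Q_S$ is
étale and separated over $\tilde C$ and has a section, so it is of the form
$\tilde C \sqcup \Gamma''$. Both $\Gamma'$ and $\Gamma''$ are closed in $Q_S$ and miss
the closed fibre. Thus $(Q_S - (\Gamma' \cup \Gamma''), \Phi, g)$ is a framed
correspondence from $S$ to $Z$ with support $\tilde C$, whose closed fibre is
$(Q,\phi,g)$. Let $\tilde x$ be its class, and apply Lemma \ref{lem:etale} over
$\eta$.
\end{proof}

\section{Normed effective homotopy modules I: maps out of a norm}
\label{sec:universal}

Fix a finite étale map $p: X \to Y$ in $\Sm_k$ and an object $B \in \HI_0(k)$.

\begin{lemma}\label{lem:vanishing}
Let $Z \in \Sm_k$ and $D \in \Law_p(\E Z, B)$. If $D_U(g) = 0$ for all $U$ and all
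morphisms of schemes $g: X_U \to Z$, then $D = 0$.
\end{lemma}
\begin{proof}
\textbf{Transfers.} By \eqref{eq:law}, $D_U$ vanishes on $P(X_U)$, since the
pullback along $\epsilon$ of a morphism to $Z$ is again a morphism to $Z$.

\textbf{Differences.} Say that $x \in (\E Z)(X_U)$ has \emph{defect at most $d$} if
$x = y - z$ with $y, z \in P(X_U)$, where $z$ vanishes outside a clopen subscheme
$C \subset X_U$ whose degree over $U$ is everywhere at most $d$. Every element of
$P^+(X_U)$ has finite defect. We show that $D_U(x) = 0$ by induction on $d$, for all
$U$ at once. The case $d = 0$ was just treated.

Let $d > 0$. Consider $q: X_U \sqcup C \to X_U$ and $w = (x, z|_C)$, so that
$\tr_q w = y$. The Weil restriction $R$ of $q$ classifies clopen subschemes of $C$,
namely the loci where a section of $q$ picks the second summand. If
$C' \subset C_R$ is the universal one, then $\epsilon^* w$ equals $z$ on $C'$ and $x$
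on $X_R - C'$. Write $R = U \sqcup R'$, where $U$ is the part over which $C'$ is
empty. Over $U$ we have $\epsilon^* w = x$. Over $R'$ all fibres of $C'$ are
non-empty, so the subscheme $C_{R'} - C'$ shows that $\epsilon^* w$ has defect at
most $d-1$. Now \eqref{eq:law} and the induction hypothesis give
\[ 0 = D_U(y) = D_U(x) + \tr_{R'/U} D_{R'}(\epsilon^* w) = D_U(x). \]
By continuity, $D_U$ vanishes on $P^+(X_U)$ for essentially smooth $U$ as well.

\textbf{All sections.} By (B1) it suffices to show $D_U = 0$ when $U = \Spec K$ for
a finitely generated field $K/k$. Write $X_U = \coprod_i \Spec L_i$, and let
$x \in (\E Z)(X_U)$. Let $S$ be the henselization of $\A^m_K$ at the origin and
$\eta$ its generic point. Then $X_S$ is the disjoint union of the henselizations of
the $\A^m_{L_i}$ at the origin, and $X_\eta$ consists of their generic points. For
large $m$, Lemma \ref{lem:deform} extends $x$ to $\tilde x \in (\E Z)(X_S)$ with
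$\tilde x|_{X_\eta} \in P^+(X_\eta)$. So $D_S(\tilde x)$ vanishes at $\eta$, and is
zero by (B1). Restricting to the closed point gives $D_U(x) = 0$.
\end{proof}

\begin{proposition}\label{prop:universal}
For every $A \in \HI_0(k)$, the map
\[ [p_\otimes A_X, B_Y] \to \Law_p(A, B), \qquad \mu \mapsto D^\mu \]
is bijective.
\end{proposition}
\begin{proof}
For $E \in \SH(k)^\veff$ put $H(E) = \Map(p_\otimes E_X, B_Y)$. By (B3), the functor
$H$ takes values in sets, inverts $E \to \tau E$, and sends sifted colimits to
limits. Colimits in $\HI_0(k)$ are truncations of colimits in $\SH(k)^\veff$, so $H$
also sends sifted colimits in $\HI_0(k)$ to limits.

\textbf{The case $A = \E Z$ with $Z$ affine.} Let $R = R_p(X \times Z)$, and let
$v \in (\E Z)(X \times Z)$ be the projection. The map
$\mu \mapsto \mu \circ p_\otimes(v)$ is the bijection
$H(\E Z) \cong H(\Sigma^\infty_+ Z) = B(R)$. By \eqref{eq:external} it factors as
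\[ H(\E Z) \to \Law_p(\E Z, B) \xrightarrow{D \mapsto D_R(\epsilon^* v)} B(R). \]
Every morphism $X_U \to Z$ is pulled back from $\epsilon^* v$ along a $Y$-morphism
$U \to R$. So the second arrow, which is a homomorphism, is injective by Lemma
\ref{lem:vanishing}. Hence the first arrow is bijective.

\textbf{The general case.} Let $I$ be the category whose objects are maps
$\E Z \to A$ with $Z \in \Sm_k$ affine, and whose morphisms are all maps
$\E Z \to \E Z'$ over $A$ in $\HI_0(k)$. It has finite coproducts, so it is sifted.
For affine $T \in \Sm_k$, the Yoneda lemma gives
\[ \colim_I \Hom(\E T, \E Z) \cong \Hom(\E T, A) \]
in sets. As $I$ is sifted, this also holds in abelian groups. It follows from (B1)
that $\colim_I \E Z \cong A$. Consequently, in the commutative square
\[
\begin{CD}
H(A) @>>> \Law_p(A,B) \\
@VVV @VVV \\
\lim_I H(\E Z) @>>> \lim_I \Law_p(\E Z, B)
\end{CD}
\]
the left arrow is bijective, and so is the bottom one by the previous case. It
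remains to see that the right arrow is injective. Since $B$ is a sheaf, a norm law
is determined by its components at affine $U$. For such $U$ the scheme $X_U$ is
affine, and any $x \in A(X_U)$ is the image of $\id_{X_U}$ under the object
$x: \E(X_U) \to A$ of $I$.
\end{proof}

\section{Normed effective homotopy modules II: main theorem}\label{sec:main}

As with commutative algebras in an ordinary category, a normed structure on an
object of the heart involves no higher coherences.

\begin{lemma}\label{lem:coherence}
The category $\NAlg(\HI_0(k))$ is equivalent to the following ordinary category. An
object is $M \in \HI_0(k)$ with a class $\mu_p \in [p_\otimes M_X, M_Y]$ for each
finite étale $p: X \to Y$ in $\Sm_k$, such that
\begin{enumerate}
\item[(a)] $\mu_{\id} = \id$ and $\mu_{qp} = \mu_q \circ q_\otimes(\mu_p)$;
\item[(b)] $(\mu_p)_U = \mu_{p_U}$ for every $U \to Y$ in $\Sm_k$ and every choice of
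the pullback $X_U$.
\end{enumerate}
A morphism is a map $\alpha: M \to M'$ with
$\alpha_Y \circ \mu_p = \mu'_p \circ p_\otimes(\alpha_X)$ for all $p$.
\end{lemma}
\begin{proof}
Let $\mathcal S = \Span(\Sm_k, \all, \fet)$. In the cocartesian fibration classified
by $\SH^\otimes$, let $\mathcal E$ be the full subcategory of pairs $(T, E)$ with
$E \in \SH(T)^{\eff\heart}$. Then $\NAlg(\HI_0(k))$ is the category of sections of
$\mathcal E \to \mathcal S$ that are cocartesian over backward maps.

The space of morphisms $(T,E) \to (Y,E')$ over a span
$T \xleftarrow{f} X \xrightarrow{p} Y$ is $\Map(p_\otimes f^*E, E')$. This is a set,
because $p_\otimes f^* E$ is very effective. So $\mathcal E \to \mathcal S$ is a
functor of $(2,1)$-categories which is faithful on $2$-morphisms. A section is
therefore just a choice of lifts of objects and of spans, compatible with
identities, composition and isomorphisms of spans: the required $2$-morphisms are
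then unique, and their coherences hold because they hold in $\mathcal S$. Likewise,
a morphism of sections is a family of maps in the fibres commuting with these lifts.

A section that is cocartesian over backward maps restricts on $\Sm_k^{\mathrm{op}}$
to $T \mapsto M_T$, where $M$ is its value on $\Spec k$. A span is a backward map
followed by a forward map. So the lift of the span above must be
$p_\otimes f^* M_T \simeq p_\otimes M_X \xrightarrow{\mu_p} M_Y$, where $\mu_p$ is
the lift of $p$. Conversely, this formula defines lifts for any family $(\mu_p)$.
Follow the span above by $Y \leftarrow U \xrightarrow{q} Y'$. The lift of the
composite is $\mu_{q p_U}$, and the composite of the lifts is
$\mu_q \circ q_\otimes((\mu_p)_U)$. Hence compatibility with identities and
composition is equivalent to (a) and (b). Compatibility with isomorphisms of spans
is the case $U = Y$ of (b). Finally, a morphism of sections is determined by its
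component $\alpha$ at $\Spec k$, and commuting with the lifts is the stated condition
on $\alpha$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be a perfect field with $\chr k \ne 2$. Then
$\rho: \NAlg(\HI_0(k)) \to T(k)$ is an equivalence of categories.
\end{theorem}
\begin{proof}
We use the description in Lemma \ref{lem:coherence}. Fix $M \in \HI_0(k)$. By
Proposition \ref{prop:universal}, families $(\mu_p)$ correspond bijectively to
families of norm laws $D^p \in \Law_p(M,M)$, and an equation between maps out of
$p_\otimes M_X$ can be checked on norm laws. Put $N_p = D^p_Y$; this is the norm map
used to define $\rho$.

The norm law of $(\mu_p)_U$ is the restriction of $D^p$ to $(\Sm_k)_{/U}$. So (b)
holds if and only if $D^p_U = N_{p_U}$ for all $p$ and $U$. Given maps $N_p$, this
formula defines norm laws exactly when conditions (2) and (3) of Definition
\ref{def:tambara} hold. Thus families $(\mu_p)$ satisfying (b) correspond bijectively
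to families $(N_p)$ satisfying (2) and (3).

For such a family, and $x \in M(X)$, we have
\[ \mu_q \circ q_\otimes(\mu_p) \circ (qp)_\otimes(x)
   = \mu_q \circ q_\otimes(\mu_p \circ p_\otimes(x)) = N_q N_p(x), \]
and the same holds after any base change. So the norm law of
$\mu_q \circ q_\otimes(\mu_p)$ consists of the base changes of $N_q N_p$, while that
of $\mu_{qp}$ consists of the base changes of $N_{qp}$. The norm law of the identity
consists of identity maps. Hence (a) is equivalent to condition (1), and $\rho$ is
essentially surjective.

Now let $\alpha: M \to M'$ be a map in $\HI_0(k)$ between normed objects. The norm
laws of $\alpha_Y \circ \mu_p$ and $\mu'_p \circ p_\otimes(\alpha_X)$ have components
$\alpha N_{p_U}$ and $N'_{p_U} \alpha$. So $\alpha$ commutes with all $\mu_p$ if and
only if it commutes with all $N_p$. Hence $\rho$ is fully faithful.
\end{proof}

\begin{corollary}\label{cor:main}
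Let $k$ be a perfect field whose exponential characteristic $e$ is not $2$. Then
$\rho$ restricts to an equivalence $\NAlg(\HI_0(k))[1/e] \to T(k)[1/e]$.
\end{corollary}
\begin{proof}
Both full subcategories are defined by the same condition on the underlying object
of $\HI_0(k)$, which $\rho$ preserves.
\end{proof}

\begin{remark}
The same proofs apply if normed spectra and Tambara functors are indexed on smooth
quasi-projective $k$-schemes rather than on $\Sm_k$.
\end{remark}

\begin{remark}\label{rmk:char2}
Corollary \ref{cor:main} remains true for $e = 2$. The hypothesis on the
characteristic was used only for the trace forms in Lemma \ref{lem:etale}. In
characteristic $2$ we have instead
$2\langle a \rangle = \langle a \rangle + \langle -a \rangle
= \langle 1 \rangle + \langle -1 \rangle = 2$. So Lemmas \ref{lem:etale} and
\ref{lem:deform} hold for twice the given class, and the proof of Lemma
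\ref{lem:vanishing} yields $D_U(2x) = 0$ for all $x$.

Apply \eqref{eq:law} to the fold map of $n$ copies of $X_U$. Its Weil restriction
classifies maps from the fibres of $p_U$ to $\{1, \dots, n\}$. Sorting these by their
image gives
\[ D_U(nx) = \sum_{j=0}^d \binom{n}{j} b_j, \]
where $d$ bounds the degree of $p$ and $b_j \in B(U)$ is independent of $n$. The sum
vanishes for even $n \ge 0$, so its $d$-th difference with step $2$, which is
$2^d b_d$, is zero. If $2$ is invertible on $B$, descending induction shows that all
$b_j$ vanish, whence $D_U(x) = 0$. Thus Lemma \ref{lem:vanishing} and Proposition
\ref{prop:universal} hold for such $B$, which is all that the proof of Theorem
\ref{thm:main} needs on the subcategories where $2$ is invertible.
\end{remark}

\end{document}
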